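\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Moment bounds for Markov chains via two martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a stationary Markov chain $\{W_t\}_{t=1}^\infty$ on a finite set, a real function $f$ on that set, and an exponent $q\ge 2$. Naor, Rao and Regev (2019) estimated the $q$'th central moment of $f(W_1)+\cdots+f(W_n)$ in terms of the $q$'th moment of $f$, with the optimal dependence on $n$, on $q$ and on the spectral gap. We give a short self-contained proof of their theorem. It uses the Hahn--Banach theorem to write $f(W_t)-\E[f(W_t)]$ as the sum of a forward and a backward martingale difference, losing only a universal constant factor in $L_q$. The argument treats all real $q\ge 2$ at once, does not assume reversibility, and involves no expansion of moments and no interpolation.
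\end{abstract}

\section{Introduction}

Fix $N\in \N$ and let $\mathbf{W}=\{W_t\}_{t=1}^\infty$ be a Markov chain on $[N]\eqdef\{1,\ldots,N\}$ with transition matrix $A$. The chain is stationary if all of the $W_t$ have the same law $\pi$. In that case, let $E_\pi$ be the operator that sends $u:[N]\to \R$ to the constant function $\sum_{i=1}^N\pi_iu(i)$, and put
$$
\lambda_{\mathbf{W}}\eqdef \|A-E_\pi\|_{L_2(\pi)\to L_2(\pi)}.
$$
For a real random variable $Z$ we write $\|Z\|_q\eqdef(\E[|Z|^q])^{1/q}$. Our goal is a simple proof of the following theorem of Naor, Rao and Regev~\cite[Theorem~1.1]{NRR20}.

\begin{theorem}\label{thm:main}
Let $\mathbf{W}=\{W_t\}_{t=1}^\infty$ be a stationary Markov chain on $[N]$ with $\lambda_{\mathbf{W}}<1$. For all $f:[N]\to \R$, all $n\in \N$ and all real $q\ge 2$,
\begin{equation}\label{eq:main}
\bigg\|\frac{f(W_1)+\cdots+f(W_n)}{n}-\E[f(W_1)]\bigg\|_q\le 20\sqrt{\frac{q-1}{(1-\lambda_{\mathbf{W}})n}}\cdot \|f(W_1)\|_q.
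\end{equation}
\end{theorem}

In~\cite{NRR20} the universal constant is left unspecified, and it is observed that the order of magnitude of the bound cannot be improved. For independent samples, \eqref{eq:main} is a form of the Marcinkiewicz--Zygmund inequality~\cite{MZ37}. If $\|f(W_1)\|_q$ is replaced by $\max_{i\in [N]}|f(i)|$, then it becomes Gillman's expander Chernoff bound~\cite{Gil98}, written in terms of moments. Short proofs of concentration are available for bounded $f$; see~\cite{Rao19,HL24,Kac26}. Having the same exponent on both sides of~\eqref{eq:main} is a stronger requirement, and it is the source of the dimension-independent vector-valued inequalities of~\cite{NRR20}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one.\footnote{A different approach to Banach space-valued statements, due to Naor, is announced in~\cite{NRR20}. We have not seen that work, so we cannot compare it with the present argument.} It expands an even moment of the sum into products of matrices, splits each product into terms indexed by Boolean strings, and bounds each term by an iterated H\"older inequality whose exponents depend on the string. These bounds are then summed by a counting argument. The Riesz--Thorin theorem is used twice, to control $A-E_\pi$ on $L_p(\pi)$ and to pass from even integers to general $q$.

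We will instead reduce~\eqref{eq:main} to its elementary counterpart for martingales. Suppose that $f$ has mean zero, and let $k=\lceil 1/(1-\lambda_{\mathbf{W}})\rceil$. We find a function $\Phi$ of two states such that $\Phi(W_t,W_{t+k})$ has conditional mean $f(W_t)$ given $W_t$, conditional mean $0$ given $W_{t+k}$, and $L_q$ norm at most $3\|f(W_1)\|_q$. Now write
\begin{equation}\label{eq:idea}
f(W_t)=\big(f(W_t)-\Phi(W_t,W_{t+k})\big)+\Phi(W_t,W_{t+k}).
\end{equation}
As $t$ runs over a residue class modulo $k$, the first summand is a martingale difference sequence, and so is the second when time is reversed. The existence of $\Phi$ is dual to a Poincar\'e inequality in $L_p$, where $p=q/(q-1)$. Because $p\le 2$, that inequality follows from the spectral gap by a change of variable, with a constant that does not depend on $p$.

\begin{remark}\label{rem:credit}
The tools that we use are known. Decompositions into a forward and a backward martingale originate with Lyons and Zheng~\cite{LZ88}; see Wu~\cite{Wu99} for non-reversible processes. The work that is closest to ours in method is that of Naor, Peres, Schramm and Sheffield~\cite[Section~4]{NPSS06}, who combined such a decomposition with Pisier's martingale inequality~\cite{Pis75} to bound the displacement of a reversible chain. Lemma~\ref{lem:poincare} below is a version of Matou\v{s}ek's extrapolation of Poincar\'e inequalities via the Mazur map~\cite{Mat97}, stated for two functions as in the absolute spectral gaps of Mendel and Naor~\cite{MN14}. Lemma~\ref{lem:martingale} is the scalar case of Pisier's inequality, with the constant of Rio~\cite{Rio09}. Splitting time into residue classes is a standard device; see e.g.~\cite{Pau15}. Our contribution is to obtain~\eqref{eq:idea} by duality in $L_q$, and to observe that this gives Theorem~\ref{thm:main}.
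\end{remark}

\begin{remark}
The customary way to extract a martingale from a Markov chain, going back to Gordin~\cite{Gor69}, is to solve the Poisson equation $g-Ag=f$. However, the bound on $\|g(W_1)\|_q/\|f(W_1)\|_q$ that interpolation provides grows linearly with $q$, even when $\lambda_{\mathbf{W}}=\frac12$, and this is too weak for~\eqref{eq:main}. Allowing a second martingale removes the need to solve that equation.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

Write $\lambda=\lambda_{\mathbf{W}}$. Subtracting from $f$ its mean at most doubles $\|f(W_1)\|_q$, so it is enough to assume that $\E[f(W_1)]=0$ and to show that
\begin{equation}\label{eq:goal}
\bigg\|\sum_{t=1}^nf(W_t)\bigg\|_q\le 10\sqrt{\frac{(q-1)n}{1-\lambda}}\cdot\|f(W_1)\|_q.
\end{equation}
Set $k\eqdef\lceil 1/(1-\lambda)\rceil$ and $(X,Y)\eqdef(W_1,W_{1+k})$. Thus $k\le 2/(1-\lambda)$ and $\lambda^k\le e^{-(1-\lambda)k}\le \frac12$. The spectral gap enters only through the following lemma.

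\begin{lemma}\label{lem:poincare}
For every $p\in [1,2]$ and $g,h:[N]\to \R$ there is $c\in \R$ such that
$$
\|g(X)-c\|_p\le 3\|g(X)-h(Y)\|_p.
$$
\end{lemma}

\begin{proof}
Since $AE_\pi=E_\pi A=E_\pi^2=E_\pi$, we have $A^k-E_\pi=(A-E_\pi)^k$. So, if $u,v:[N]\to \R$ and $\E[u(X)]=0$, then
$$
\E[u(X)v(Y)]=\langle u,A^kv\rangle_{L_2(\pi)}=\langle u,(A-E_\pi)^kv\rangle_{L_2(\pi)}\le \frac12\|u(X)\|_2\|v(Y)\|_2,
$$
and therefore
\begin{equation}\label{eq:L2}
\|u(X)-v(Y)\|_2^2\ge \|u(X)\|_2^2-\|u(X)\|_2\|v(Y)\|_2+\|v(Y)\|_2^2\ge \frac34\|u(X)\|_2^2.
\end{equation}

Define $\phi(a)\eqdef \mathrm{sign}(a)|a|^{p/2}$ for $a\in \R$. Then
\begin{equation}\label{eq:mazur}
\forall\, a,b\in \R,\qquad |\phi(a)-\phi(b)|^2\le 2|a-b|^p.
\end{equation}
Indeed, if $ab\ge 0$, then~\eqref{eq:mazur} follows from the subadditivity of $s\mapsto s^{p/2}$ on $[0,\infty)$. If $ab<0$, then its left-hand side is at most $2(|a|^p+|b|^p)\le 2(|a|+|b|)^p=2|a-b|^p$.

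By the intermediate value theorem there is $c\in \R$ with $\E[\phi(g(X)-c)]=0$. Taking $u=\phi(g-c)$ and $v=\phi(h-c)$, we get
$$
\|g(X)-c\|_p^p=\|u(X)\|_2^2\stackrel{\eqref{eq:L2}}{\le}\frac43\|u(X)-v(Y)\|_2^2\stackrel{\eqref{eq:mazur}}{\le}\frac83\|g(X)-h(Y)\|_p^p.
$$
This proves the lemma, as $(8/3)^{1/p}\le 3$.
\end{proof}

Dualizing Lemma~\ref{lem:poincare} produces the function $\Phi$ of~\eqref{eq:idea}.

\begin{lemma}\label{lem:dual}
There is $\Phi:[N]^2\to \R$ such that
$$
\E[\Phi(X,Y)\,|\,X]=f(X),\qquad \E[\Phi(X,Y)\,|\,Y]=0\qquad \mathrm{and}\qquad \|\Phi(X,Y)\|_q\le 3\|f(X)\|_q.
$$
\end{lemma}

\begin{proof}
Let $p=q/(q-1)\in (1,2]$ and let $\sigma$ be the law of $(X,Y)$. Given $g,h:[N]\to \R$, take $c$ from Lemma~\ref{lem:poincare}. Since $\E[f(X)]=0$, H\"older's inequality gives
$$
\big|\E[f(X)g(X)]\big|=\big|\E[f(X)(g(X)-c)]\big|\le 3\|f(X)\|_q\|g(X)-h(Y)\|_p.
$$
In particular, $\E[f(X)g(X)]=0$ whenever $g(X)-h(Y)=0$ almost surely. Hence $g(X)-h(Y)\mapsto \E[f(X)g(X)]$ is a well-defined linear functional on a subspace of $L_p(\sigma)$, and its norm is at most $3\|f(X)\|_q$. By the Hahn--Banach theorem there is $\Phi\in L_q(\sigma)=L_p(\sigma)^*$ of norm at most $3\|f(X)\|_q$ such that
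$$
\forall\, g,h:[N]\to \R,\qquad \E\big[\Phi(X,Y)\big(g(X)-h(Y)\big)\big]=\E[f(X)g(X)].
$$
The case $h=0$ says that $\E[\Phi(X,Y)\,|\,X]=f(X)$, and the case $g=0$ says that $\E[\Phi(X,Y)\,|\,Y]=0$.
\end{proof}

We also need the following standard martingale inequality~\cite{Pis75,Rio09}. For completeness we include the known proof by differentiation (compare~\cite{BCL94,RX16}).

\begin{lemma}\label{lem:martingale}
Let $D_1,\ldots,D_m$ be real random variables that take finitely many values and satisfy $\E[D_j\,|\,D_1,\ldots,D_{j-1}]=0$ for every $j\in [m]$. Then
$$
\|D_1+\cdots+D_m\|_q^2\le (q-1)\sum_{j=1}^m\|D_j\|_q^2.
$$
\end{lemma}

\begin{proof}
By induction, it suffices to show that $\|Z+D\|_q^2\le \|Z\|_q^2+(q-1)\|D\|_q^2$ for finitely-valued $Z,D$ with $\E[D\,|\,Z]=0$. We may assume that $\|Z\|_q>0$. Put $\psi(s)\eqdef\|Z+sD\|_q^2$. By the conditional Jensen inequality, $\psi(s)\ge \psi(0)>0$ for all $s\in \R$. So $\psi$ is twice continuously differentiable and $\psi'(0)=0$. Using first the chain rule together with $q\ge 2$, and then H\"older's inequality,
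$$
\frac{q}{2}\psi(s)^{\frac{q}{2}-1}\psi''(s)\le \big(\psi^{\frac{q}{2}}\big)''(s)=q(q-1)\E\big[|Z+sD|^{q-2}D^2\big]\le q(q-1)\psi(s)^{\frac{q}{2}-1}\|D\|_q^2.
$$
Thus $\psi''\le 2(q-1)\|D\|_q^2$, and Taylor's formula gives $\psi(1)\le \psi(0)+(q-1)\|D\|_q^2$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
With $\Phi$ as in Lemma~\ref{lem:dual}, write $f(W_t)=F_t+B_t$ for $t\in [n]$, where
$$
F_t\eqdef f(W_t)-\Phi(W_t,W_{t+k})\qquad\mathrm{and}\qquad B_t\eqdef \Phi(W_t,W_{t+k}).
$$
The pair $(W_t,W_{t+k})$ has the same law as $(X,Y)$, so $\|F_t\|_q\le 4\|f(W_1)\|_q$ and $\|B_t\|_q\le 3\|f(W_1)\|_q$. The past and the future of any Markov chain, reversible or not, are conditionally independent given the present. Hence, by Lemma~\ref{lem:dual},
\begin{equation}\label{eq:two martingales}
\begin{split}
\E[F_t\,|\,W_1,\ldots,W_t]&=\E[F_t\,|\,W_t]=0,\\
\E[B_t\,|\,W_{t+k},\ldots,W_{n+k}]&=\E[B_t\,|\,W_{t+k}]=0.
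\end{split}
\end{equation}

Partition $[n]$ into its (possibly empty) residue classes $I_1,\ldots,I_k$ modulo $k$, and let $s,t\in I_r$. If $s<t$, then $s+k\le t$, so $F_s$ is a function of $W_1,\ldots,W_t$. If $s>t$, then $s\ge t+k$, so $B_s$ is a function of $W_{t+k},\ldots,W_{n+k}$. By~\eqref{eq:two martingales}, Lemma~\ref{lem:martingale} therefore applies to $(F_t)_{t\in I_r}$ listed in increasing order of $t$, and to $(B_t)_{t\in I_r}$ listed in decreasing order of $t$. Consequently,
\begin{align*}
\bigg\|\sum_{t=1}^nf(W_t)\bigg\|_q&\le \sum_{r=1}^k\Bigg(\bigg\|\sum_{t\in I_r}F_t\bigg\|_q+\bigg\|\sum_{t\in I_r}B_t\bigg\|_q\Bigg)\\
&\le 7\|f(W_1)\|_q\sum_{r=1}^k\sqrt{(q-1)|I_r|}\le 7\sqrt{(q-1)kn}\cdot\|f(W_1)\|_q,
\end{align*}
where the final step is the Cauchy--Schwarz inequality. Since $k\le 2/(1-\lambda)$ and $7\sqrt{2}<10$, this proves~\eqref{eq:goal}.
\end{proof}

\begin{remark}
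The function may also vary with time. If $f_1,\ldots,f_n:[N]\to \R$ have mean zero under $\pi$, apply Lemma~\ref{lem:dual} to each $f_t$ and use the resulting function $\Phi_t$ to define $F_t$ and $B_t$. The same computation then gives
$$
\bigg\|\sum_{t=1}^nf_t(W_t)\bigg\|_q\le 10\sqrt{\frac{q-1}{1-\lambda}}\bigg(\sum_{t=1}^n\|f_t(W_1)\|_q^2\bigg)^{\frac12}.
$$
\end{remark}

\end{document}
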